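\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\bf On domains with a Lipschitz Skorokhod map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Skorokhod map with normal reflection is Lipschitz
continuous, in the uniform norm or in the variation norm, if and only if
the domain is a convex polyhedron. We identify the optimal constant and
give a sharp lower bound for it in terms of the facet normals, attained
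exactly for root systems. The method also applies to oblique reflection,
to the projection scheme and to arbitrary closed convex sets in Hilbert
space.
\end{abstract}

\section{Introduction}

Fix a nonempty open connected set $D\subsetneq\Rd$ and directions of
reflection on its boundary. The Skorokhod problem consists in correcting
a path $y$ with $y_0\in\bar D$ to a path
\begin{equation}\label{sp}
x_t=y_t+k_t,\qquad t\in[0,1],
\end{equation}
which stays in $\bar D$. The correction $k$ has finite variation and
moves only when $x_t\in\partial D$, in a direction of reflection at
$x_t$. The map $y\mapsto x$ is called the Skorokhod map. In the theory of
hysteresis, $x$ and $-k$ are known as the stop and the play. We ask when
any two solutions satisfy
\begin{equation}\label{lipsup}
\|k-k'\|\le L\,\|y-y'\|
\end{equation}
in the uniform norm, or
\begin{equation}\label{lipvar}
\Var(k-k')\le L\,\big(|y_0-y'_0|+\Var(y-y')\big).
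\end{equation}
Estimate \eqref{lipsup} turns a reflected stochastic differential
equation into an unconstrained one with Lipschitz functional
coefficients. It also transfers rates of approximation from $y$ to $x$.

The known sufficient conditions mostly concern polyhedra. For normal
reflection in a convex polyhedron, \eqref{lipsup} goes back to Vladimirov
and Kleptsyn (see Krasnosel'skii and Pokrovskii \cite{KP}) and to Dupuis
and Ishii \cite{DI}, and \eqref{lipvar} to Desch and Turi \cite{DT}.
Polyhedra with a constant oblique direction on each facet were treated by
Harrison and Reiman \cite{HR}, Dupuis and Ishii \cite{DI}, Dupuis and
Ramanan \cite{DR} and Krej\v c\'\i\ and Vladimirov \cite{KV}.

For curved domains the available estimates are weaker. The work of Tanaka
\cite{Ta}, Lions and Sznitman \cite{LS} and Saisho \cite{Sa} gives
H\"older continuity of order $1/2$ on compact sets of continuous paths.
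Desch \cite{De} obtained \eqref{lipvar} for smooth convex sets with a
constant depending on the variations of $y$ and $y'$. Both global
estimates are known to fail for particular sets, such as the disc (see
\cite{De,KP,Kr}). These results leave open which domains have a Lipschitz
Skorokhod map, and how large the constant must be. We know of no earlier
general answer to either question, even for convex domains.

We answer both questions for normal reflection, without assuming
convexity or smoothness. Each of \eqref{lipsup} and \eqref{lipvar} holds
if and only if $D$ is a convex polyhedron. The two optimal constants are
equal, and their common value $\Lambda$ is the supremum of the lengths of
orbits of a unit vector under the projections onto the hyperplanes
through $0$ parallel to the facets. If $n_1,\dots,n_N$ are the unit
normals of the facets, one from each parallel class, then
\begin{equation}\label{main}
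\Lambda\ \ge\ \max_{\pm}|\pm n_1\pm\dots\pm n_N|\ \ge\
\max\Big(\sqrt N,\ N\sqrt{\tfrac{2}{\pi d}}\Big).
\end{equation}
The first inequality is an equality precisely when $\{\pm n_i\}$ is a
root system. In particular, a Lipschitz constant $L$ allows at most
$2L^2$ facets, whatever the dimension. For oblique reflection we obtain
necessary conditions: \eqref{lipsup} bounds the number of directions of
reflection at regular boundary points, and \eqref{lipvar} bounds the
number of normals.

Our upper bounds use the invariant convex set of \cite{DI}, its dual
description from \cite{DR} and the products of projections studied in
\cite{KV}. The lower bounds rest on two further observations. First, any
sequence of such projections can be imitated by a pair of solutions in an
arbitrary domain. Second, every direction of reflection forces a kink in
the support function of the invariant set, and kinks along different
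hyperplanes add up.

Here is the plan of the paper. Section 2 contains definitions, the
results we quote and three lemmas. In Section 3 we prove the lower
bounds, compute the optimal constants and deduce the characterization.
Section 4 has two applications. The error of the projection scheme is
bounded by a multiple of the discretization error of the input only in
polyhedra. The characterization of \eqref{lipsup} extends to all closed
convex subsets of a Hilbert space, including those with empty interior.

We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean inner
product and norm, $B(c,r)$ for an open ball and $\Pi_K$ for the metric
projection onto $K$. All paths are c\`adl\`ag functions on $[0,1]$,
$\|y\|=\sup_t|y_t|$, and $\Var$ is the total variation. For vectors
$a_1,\dots,a_N$ we put
\[
M(a_1,\dots,a_N)=\max_{\pm}|\pm a_1\pm\dots\pm a_N|
=\max_{|w|=1}\sum_{i=1}^N|\ip{w}{a_i}|.
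\]
Averaging over the signs gives $M^2\ge\sum_i|a_i|^2$.

\section{Preliminaries}

Suppose that a set $\mathcal G(p)$ of unit vectors is given for each
$p\in\partial D$. A pair $(x,k)$ is a \emph{solution} with input $y$ if
\eqref{sp} holds, $x$ takes values in $\bar D$, and
\[
k_t=\int_{(0,t]}\gamma_s\,\mu(ds)
\]
for a finite measure $\mu$ such that $x_s\in\partial D$ and
$\gamma_s\in\mathcal G(x_s)$ for $\mu$-almost all $s$. Let
$L_\infty\in[0,\infty]$ be the least constant for which \eqref{lipsup}
holds for all pairs of solutions. Let $L_1$ be the least constant for
which \eqref{lipvar} holds for all pairs of solutions with absolutely
continuous inputs. These definitions presuppose neither existence nor
uniqueness.

A unit vector $n$ is an \emph{inner normal} at $p\in\partial D$ if
$B(p+rn,r)\subset D$ for some $r>0$. The reflection is called
\emph{normal} if the following condition holds.
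\begin{description}
\item[\rm(N)] Every inner normal at $p$ belongs to $\mathcal G(p)$. If
$D$ is convex, then $\mathcal G(p)$ consists of the unit vectors $n$ with
$\ip{x-p}{n}\ge0$ for all $x\in D$.
\end{description}
This covers the usual normal reflection in convex domains and in $C^1$
domains. It also covers the setting of \cite{LS,Sa}, in which
$\mathcal G(p)$ consists of the unit vectors $n$ such that $B(p-rn,r)$ is
disjoint from $D$ for some $r>0$, and one assumes:
\begin{description}
\item[\rm(A)] All the sets $\mathcal G(p)$ are nonempty, and a single
radius $r=r_0$ works for all their elements.
\item[\rm(B)] For some $\delta,\beta>0$ and each $p\in\partial D$, there
is a unit vector $l$ with $\ip{l}{n}\ge\beta$ whenever
$n\in\mathcal G(q)$ and $q\in\partial D\cap B(p,\delta)$.
\end{description}
Indeed, an interior and an exterior ball at the same point are tangent to
each other. Whenever we assume (A) and (B), we mean this choice of
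$\mathcal G$. A \emph{convex polyhedron} is a nonempty intersection of
finitely many open half-spaces. It satisfies (A) and (B).

\begin{remark}\label{known}
We shall use the following known results.

(a) (\cite{Sa,Sl1} and \cite[Section 2]{Sl2}.) Under (A) and (B), every
input with $y_0\in\bar D$ and jumps smaller than $r_0$ has a unique
solution. On each interval the variation of $k$ is at most that of $y$.
For continuous $y$ and $1/h\in\mathbb N$ put
$y^h_t=y_{h\lfloor t/h\rfloor}$. If the jumps of $y^h$ are smaller than
$r_0$, its solution $(x^h,k^h)$ is given by the projection scheme
\begin{equation}\label{scheme}
x^h_0=y_0,\qquad
x^h_{(i+1)h}=\Pi_{\bar D}\big(x^h_{ih}+y_{(i+1)h}-y_{ih}\big).
\end{equation}
Moreover, $\|k^h-k\|\to0$ as $h\to0$.

(b) (\cite{DI,KP}.) For normal reflection in a convex polyhedron,
\eqref{lipsup} holds for all continuous inputs with some finite $L$.

(c) (\cite{Ed}.) If $F$ is a nonempty closed subset of a Hilbert space,
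the points that have a nearest point in $F$ form a dense set.
\end{remark}

\begin{lemma}\label{kinks}
Let $V$ be a continuous seminorm and let $a_1,\dots,a_N$ be nonzero,
pairwise nonparallel vectors. Suppose that for each $i$ there is a linear
map $R_i$, equal to the identity on $a_i^\perp$, such that
\[
V(w)\ge V(R_iw)+|\ip{w}{a_i}|\quad\text{for all }w.
\]
Then $U(w)=V(w)-\sum_i|\ip{w}{a_i}|$ is a seminorm. In particular,
$\sup_{|w|=1}V(w)\ge M(a_1,\dots,a_N)$.
\end{lemma}

\begin{proof}
Since $U$ is even and positively homogeneous, it is enough to prove that
it is convex. Consider a line $t\mapsto w+tb$ with $\ip{b}{a_i}\ne0$ for
all $i$, which crosses the hyperplanes $a_i^\perp$ at distinct times
$t_i$. Such pairs $(w,b)$ are dense, because the $a_i$ are pairwise
nonparallel. By continuity it suffices to prove convexity along these
lines.

Away from the times $t_i$, the function $U(w+tb)$ is locally a convex
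function minus an affine one. At $v=w+t_ib$ we have $R_iv=v$, so for
$t>0$,
\begin{align*}
V(v+tb)+V(v-tb)&\ge V(v+tR_ib)+V(v-tR_ib)+2t|\ip{b}{a_i}|\\
&\ge 2V(v)+2t|\ip{b}{a_i}|.
\end{align*}
Thus the derivative of $V(w+tb)$ jumps at $t_i$ by at least
$2|\ip{b}{a_i}|$. This is exactly the jump of the derivative of
$\sum_j|\ip{w+tb}{a_j}|$. Hence $U(w+tb)$ is convex in $t$.
\end{proof}

\begin{lemma}\label{poly}
If only finitely many vectors occur as inner normals of $D$, then $D$ is
a convex polyhedron.
\end{lemma}

\begin{proof}
For $x\in D$ let $\rho(x)=\dist(x,\partial D)$, and choose a nearest
boundary point $p(x)$. Then $n(x)=(x-p(x))/\rho(x)$ is an inner normal at
$p(x)$, and for $x+v\in D$,
\[
\rho(x+v)\le|x+v-p(x)|\le\rho(x)+\ip{n(x)}{v}+\frac{|v|^2}{2\rho(x)}.
\]
Suppose that $[x,x+v]\subset D$. Put $f(t)=\rho(x+tv)$ and
$c(t)=\ip{n(x+tv)}{v}$. For some $C$ and all $s,t\in[0,1]$,
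\[
f(t)\le f(s)+c(s)(t-s)+C(t-s)^2.
\]
So the Lipschitz function $f$ has derivative $c$ almost everywhere.
Adding the same inequality with $s$ and $t$ exchanged gives
$c(t)\le c(s)+2C(t-s)$ for $s<t$. Since $c$ takes finitely many values,
it is nonincreasing, and $f$ is concave. Therefore, on any segment in
$D$, the minimum of $\rho$ is attained at an endpoint. It follows that
for fixed $x$ the open set $\{x'\in D:[x,x']\subset D\}$ is closed in
$D$. Hence $D$ is convex.

Let $n$ be an inner normal at $p$. A supporting hyperplane at $p$ is
tangent to the interior ball, so
$\ip{p}{n}=b_n:=\inf_{x\in D}\ip{x}{n}$. Let $D'\supset D$ be the
intersection of the finitely many half-spaces $\{\ip{x}{n}>b_n\}$. As
$p(x)\notin D'$, we have
\begin{equation}\label{dist}
\dist(x,\Rd\setminus D')\le\rho(x),\qquad x\in D.
\end{equation}
So $D'$ contains no point of $\partial D$. Since $D'$ is connected,
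$D=D'$.
\end{proof}

We call $(p,n,g)$ a \emph{regular triple} if $p\in\partial D$, $|n|=1$,
$\ip{g}{n}=1$, $g/|g|\in\mathcal G(p)$, and the following condition
holds.
\begin{description}
\item[\rm(R)] For each compact set $C\subset\{v:\ip{v}{n}>0\}$ there is
$r>0$ such that $p+tv\in D$ for all $v\in C$ and $0<t\le r$.
\end{description}
Condition (R) is satisfied if $n$ is an inner normal at $p$, and also if
$D$ is of class $C^1$ near $p$ with inward normal $n$. Note that
$|g|\ge1$.

\begin{lemma}\label{pairs}
Let $(p_j,n_j,g_j)$, $1\le j\le m$, be regular triples, with repetitions
allowed. Given vectors $u_1,\dots,u_m$ and $\theta\in(0,1)$, define
\begin{equation}\label{rec}
z_0=0,\qquad z_j=z_{j-1}-\theta\ip{z_{j-1}+u_j}{n_j}\,g_j .
\end{equation}
For all small $\eps>0$ there are solutions $(x,k)$, $(x',k')$ with
continuous piecewise linear inputs $y,y'$ such that $y-y'$ runs once
along the polygonal line with vertices $\eps u_1,\dots,\eps u_m$, and
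$k-k'$ runs once along the polygonal line with vertices
$\eps z_0,\dots,\eps z_m$.
\end{lemma}

\begin{proof}
We prescribe $x,x',k,k'$ and then set $y=x-k$, $y'=x'-k'$. Put
\[
a_j=z_{j-1}+u_j,\qquad b_j=z_j+u_j,\qquad \sigma_j=\sgn\ip{a_j}{n_j}.
\]
Then $\ip{b_j}{n_j}=(1-\theta)\ip{a_j}{n_j}$. For each $j$ with
$\sigma_j\neq0$ apply (R) to the convex hull of $n_j$, $\sigma_ja_j$ and
$\sigma_jb_j$, and let $r$ work for all these $j$. Fix $o\in D$ and join
it to the points $p_j+\frac r2n_j$ by polygonal paths in $D$. Take
$\eps\le r/2$ so small that all $\eps|a_j|$ and $\eps|b_j|$ are less than
the distance from $o$ and from these paths to $\partial D$.

The motion consists of $m$ stages. Stage $j$ leads from
$(x,x')=(o,o-\eps a_j)$ to $(x,x')=(o,o-\eps b_j)$. It is empty if
$\sigma_j=0$. If $\sigma_j=-1$, it has three steps.
\begin{enumerate}
\item Keeping $x-x'$ fixed, move $x$ along the chosen path to
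$p_j+\frac r2n_j$ and then straight to $p_j$.
\item Keeping $x=p_j$, move $x'$ linearly from $p_j-\eps a_j$ to
$p_j-\eps b_j$. At the same time increase $k$ linearly by
$\eps(z_j-z_{j-1})$, which is a positive multiple of $g_j$.
\item Keeping $x-x'$ fixed, bring $x$ back to $o$ by the same route.
\end{enumerate}
By the choice of $r$ and $\eps$, both points stay in $\bar D$. The
function $k'$ does not move, and $k$ moves only in step 2. If
$\sigma_j=1$, first translate the pair so that $x'=o$. Then perform the
three steps with the roles of the two solutions exchanged, increasing
$k'$ by $\eps(z_{j-1}-z_j)$, and finally translate the pair so that
$x=o$.

In either case $y-y'=\eps u_j$ throughout the stage, while $k-k'$ passes
from $\eps z_{j-1}$ to $\eps z_j$. Between stages $j$ and $j+1$ move only
$x'$, linearly from $o-\eps b_j$ to $o-\eps a_{j+1}$. This takes $y-y'$
from $\eps u_j$ to $\eps u_{j+1}$.
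\end{proof}

\section{Lipschitz constants of Skorokhod maps}

To a regular triple $(p,n,g)$ we attach a projection and its adjoint,
\[
Qw=w-\ip{w}{n}g,\qquad Q^*w=w-\ip{w}{g}n .
\]
For a finite family $\mathcal T$ of regular triples let
\begin{equation}\label{V}
V(w)=\sup\Big\{\sum_{j=1}^m|w_j-w_{j-1}|:\ w_0=w,\ w_j=Q_jw_{j-1}\Big\},
\end{equation}
where the supremum is over all finite sequences of triples from
$\mathcal T$. Define $V^*$ in the same way, with $Q_j^*$ in place of
$Q_j$.

\begin{theorem}\label{lower}
Let $\mathcal T=\{(p_i,n_i,g_i):1\le i\le N\}$ be a family of regular
triples.
\begin{description}
\item[\rm(i)] $V^*(w)\le L_\infty$ and $V(w)\le L_1$ for every unit
vector $w$.
\item[\rm(ii)] If the $g_i$ are pairwise nonparallel, then
$L_\infty\ge M(g_1,\dots,g_N)\ge\sqrt N$.
\item[\rm(iii)] If the $n_i$ are pairwise nonparallel, then
$L_1\ge M(|g_1|n_1,\dots,|g_N|n_N)\ge\sqrt N$.
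\end{description}
\end{theorem}

\begin{proof}
(i) Take a sequence of triples from $\mathcal T$, indexed by
$j=1,\dots,m$, and signs $s_j=\pm1$. Apply Lemma \ref{pairs} with
$u_j=-s_jn_j$. Then $\|y-y'\|=\eps$ and $k_1-k_1'=\eps z_m$. Letting
$\theta\to1$ we get $L_\infty\ge|z_m|$, where now
\begin{equation}\label{affine}
z_0=0,\qquad z_j=Q_jz_{j-1}+s_jg_j .
\end{equation}
For a unit vector $w$,
\begin{equation}\label{dual}
|z_m|\ge\ip{z_m}{w}=\sum_{j=1}^ms_j\ip{g_j}{Q^*_{j+1}\cdots Q^*_mw}.
\end{equation}
Since $|v-Q_j^*v|=|\ip{v}{g_j}|$, for suitable signs the last sum is the
length of the orbit of $w$ under $Q_m^*,\dots,Q_1^*$. Hence
$V^*(w)\le L_\infty$.

Next apply Lemma \ref{pairs} with $u_j=w$ for all $j$. Then $y-y'$ is
constant and equal to $\eps w$, so $L_1\ge\sum_j|z_j-z_{j-1}|$. As
$\theta\to1$, the vector $z_j+w$ tends to $Q_j\cdots Q_1w$. Hence
$V(w)\le L_1$.

(ii) We may assume that $L_\infty<\infty$. By (i), $V^*$ is a continuous
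seminorm, being a supremum of seminorms bounded by $L_\infty|\cdot|$.
Considering orbits whose first step is $Q_i^*$, we see that
\[
V^*(w)\ge V^*(Q_i^*w)+|\ip{w}{g_i}| .
\]
As $Q_i^*$ is the identity on $g_i^\perp$, Lemma \ref{kinks} applies with
$a_i=g_i$.

(iii) In the same way, apply Lemma \ref{kinks} to $V$, with $R_i=Q_i$ and
$a_i=|g_i|n_i$.
\end{proof}

Now let $D$ be a convex polyhedron with normal reflection, and let $n_i$
be the inward unit normals of its facets. A point $p_i$ in the relative
interior of the $i$th facet gives a regular triple $(p_i,n_i,n_i)$. For
this triple $Q=Q^*$ is the orthogonal projection $P_i$ onto $n_i^\perp$.
Let $V=V^*$ be defined by \eqref{V} for this family, and put
\[
\Lambda=\sup_{|w|=1}V(w).
\]
The proof of Theorem \ref{lower}(i) used only continuous inputs, so
$\Lambda<\infty$ by Remark \ref{known}(b). The finite length of such
orbits is also studied directly in \cite{GT,VEB}. Thus $V$ is a seminorm,
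and
\begin{equation}\label{bellman}
V(w)\ge V(P_iw)+|\ip{w}{n_i}| .
\end{equation}

\begin{theorem}\label{exact}
For normal reflection in a convex polyhedron, $L_\infty=L_1=\Lambda$.
\end{theorem}

\begin{proof}
By Theorem \ref{lower}(i), only the upper bounds need proof. Let
\[
Z=\{z:\ip{z}{w}\le V(w)\text{ for all }w\}.
\]
This set is compact, convex and symmetric, its support function is $V$,
and $\max_{z\in Z}|z|=\Lambda$. By \eqref{bellman},
\begin{equation}\label{inv}
P_iz+sn_i\in Z\quad\text{whenever }z\in Z,\ |s|\le1 .
\end{equation}

\emph{The uniform norm.} Let $\eps>0$ satisfy $\|y-y'\|\le\eps$. The
function $F(z)=\frac12\dist(z,\eps Z)^2$ is convex and of class $C^1$,
with $\nabla F(z)=z-\Pi_{\eps Z}z$. We claim that for $n=\pm n_i$,
\begin{equation}\label{sign}
\ip{z}{n}\le\eps\quad\Longrightarrow\quad\ip{\nabla F(z)}{n}\le0 .
\end{equation}
If this failed, $\zeta=\Pi_{\eps Z}z$ would satisfy
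$\ip{\zeta}{n}<\eps$. By \eqref{inv}, $\zeta+tn\in\eps Z$ for
$t=\eps-\ip{\zeta}{n}>0$. The characterization of the projection then
gives $\ip{z-\zeta}{n}\le0$, a contradiction.

Put $z_t=k_t-k'_t$. If $x_t$ lies on the $i$th facet, then
$\ip{x_t-x_t'}{n_i}\le0$, and so $\ip{z_t}{n_i}\le\eps$. Likewise
$\ip{z_t}{-n_i}\le\eps$ if $x'_t$ lies on that facet. Every normal at a
boundary point is a nonnegative combination of the normals of the facets
containing it. We now use the chain rule, with the convexity inequality
$F(z_s)-F(z_{s-})\le\ip{\nabla F(z_s)}{z_s-z_{s-}}$ at the jumps.
Together with \eqref{sign} it yields
\[
F(z_t)\le\int_{(0,t]}\ip{\nabla F(z_s)}{dk_s-dk'_s}\le0 .
\]
Hence $z_t\in\eps Z$, and $\|k-k'\|\le\Lambda\eps$.

\emph{The variation norm.} Let $y,y'$ be absolutely continuous. By Remark
\ref{known}(a), so are $k$, $k'$ and $w=x-x'$. For almost every
$t\in(0,1)$ these functions and $V(w_\cdot)$ are differentiable at $t$,
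and
\[
\dot k_t-\dot k_t'=\sum_ic_in_i\quad\text{with}\quad
c_i\ip{w_t}{n_i}\le0 .
\]
Fix such a $t$ and let $S=\{\zeta\in Z:\ip{\zeta}{w_t}=V(w_t)\}$. For
$\zeta\in S$, the nonnegative function $V(w_s)-\ip{\zeta}{w_s}$ vanishes
at $s=t$. Therefore
\begin{equation}\label{deriv}
\frac{d}{dt}V(w_t)=\ip{\zeta}{\dot w_t}
\le\Lambda|\dot y_t-\dot y_t'|+\sum_ic_i\ip{\zeta}{n_i},
\qquad\zeta\in S.
\end{equation}
Let $I=\{i:\ip{w_t}{n_i}=0\}$. For $i\notin I$ put
$\sigma=\sgn\ip{w_t}{n_i}$. By \eqref{inv},
$\ip{P_i\zeta+\sigma n_i}{w_t}\le\ip{\zeta}{w_t}$, which means that
$\sigma\ip{\zeta}{n_i}\ge1$. As $c_i=-\sigma|c_i|$, we get
$c_i\ip{\zeta}{n_i}\le-|c_i|$ for every $\zeta\in S$.

To treat the remaining indices, put $v=\sum_{i\in I}c_in_i$ and take a
unit vector $e$ with $\ip{e}{v}=-|v|$. Choose $\zeta=\Pi_Se$. For
$i\in I$, the point $\zeta'=P_i\zeta+\ip{e}{n_i}n_i$ lies in $S$, and
\[
|\zeta'-e|^2=|\zeta-e|^2-\ip{\zeta-e}{n_i}^2 .
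\]
So $\ip{\zeta}{n_i}=\ip{e}{n_i}$ for $i\in I$, and $\ip{\zeta}{v}=-|v|$.
With this $\zeta$, the last sum in \eqref{deriv} is at most
\[
-|v|-\sum_{i\notin I}|c_i|\le-|\dot k_t-\dot k_t'| .
\]
Integrating \eqref{deriv}, and using $V(w_1)\ge0$ and
$V(w_0)\le\Lambda|y_0-y_0'|$, we obtain \eqref{lipvar} with $L=\Lambda$.
\end{proof}

\begin{theorem}\label{char}
Under condition {\rm(N)} the following are equivalent:
{\rm(i)} $L_\infty<\infty$; {\rm(ii)} $L_1<\infty$; {\rm(iii)} $D$ is a
convex polyhedron.
\end{theorem}

\begin{proof}
By (N), every inner normal $n$ at $p$ gives a regular triple $(p,n,n)$.
If (i) or (ii) holds, Theorem \ref{lower} shows that only finitely many
vectors are inner normals, and Lemma \ref{poly} gives (iii). The converse
is contained in Theorem \ref{exact}.
\end{proof}

\begin{remark}
The lower bound for $L_\infty$ uses only the values of the solutions at
time $1$, and only piecewise linear inputs with values arbitrarily close
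to $\bar D$. For bounded $D$, Lipschitz continuity on uniformly bounded
sets of such inputs therefore already implies (iii). For any $D$, so does
Lipschitz continuity in the standard Skorokhod metrics $J_1$ or $M_1$.
Indeed, these metrics dominate the distance at time $1$ and are dominated
by the uniform distance.
\end{remark}

By a \emph{root system} we mean a finite set $\Phi$ of unit vectors which
is invariant under the orthogonal reflection in $n^\perp$ for every
$n\in\Phi$.

\begin{theorem}\label{roots}
Let $n_1,\dots,n_N$ be the unit facet normals of a convex polyhedron, one
from each parallel class. Then \eqref{main} holds. Moreover,
$\Lambda=M(n_1,\dots,n_N)$ if and only if $\Phi=\{\pm n_1,\dots,\pm n_N\}$
is a root system.
\end{theorem}

\begin{proof}
Write $M=M(n_1,\dots,n_N)$ and $V_0(w)=\sum_i|\ip{w}{n_i}|$. By
\eqref{bellman} and Lemma \ref{kinks}, $V-V_0$ is a seminorm and
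$\Lambda\ge M\ge\sqrt N$. For a standard Gaussian vector $G$ in $\Rd$,
\[
N\sqrt{2/\pi}=E\,V_0(G)\le M\,E|G|\le M\sqrt d .
\]
This proves \eqref{main}.

Suppose that $\Phi$ is a root system. The convex function
$V_0(w)-|\ip{w}{n_i}|$ is invariant under the reflection in $n_i^\perp$,
and $P_iw$ is the midpoint of $w$ and its mirror image. Hence $V_0$
satisfies \eqref{bellman}. Summing this inequality along an orbit gives
$V\le V_0$, so $\Lambda=M$.

Conversely, suppose that $\Lambda=M$. Since $V-V_0$ is a seminorm,
$Z=Z_0+Z_1$, where $Z_0=\sum_i[-n_i,n_i]$ and $Z_1$ is convex and
symmetric. Take $v\in Z_0$ with $|v|=M$. For $z\in Z_1$,
\[
2M^2\ge|v+z|^2+|v-z|^2=2M^2+2|z|^2 .
\]
So $Z_1=\{0\}$ and $V=V_0$. Fix $i$, and let $w\in n_i^\perp$ be
orthogonal to no other $n_j$. By \eqref{bellman}, the function
$t\mapsto\sum_{j\ne i}|\ip{w+tn_i}{n_j}|$ has a minimum at $t=0$. Thus
\begin{equation}\label{balance}
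\sum_{j\ne i}\sgn\ip{w}{n_j}\,\ip{n_j}{n_i}=0 .
\end{equation}
Group the terms according to the plane $E$ spanned by $n_i$ and $n_j$,
and let $e_E$ be a unit vector in $E\cap n_i^\perp$. Then \eqref{balance}
reads
\[
\sum_E\sgn\ip{w}{e_E}\,\ip{m_E}{n_i}=0,\qquad
m_E=\sum_{j\ne i,\ n_j\in E}\sgn\ip{e_E}{n_j}\,n_j .
\]
The vectors $e_E$ are pairwise nonparallel. Moving $w$ within $n_i^\perp$
across a generic point of $e_E^\perp$ therefore changes the sign of just
one term. It follows that $\ip{m_E}{n_i}=0$ for every $E$.

The points $\pm m_E$ are the midpoints of the two sides parallel to $n_i$
of the polygon $\sum_{n_j\in E}[-n_j,n_j]$. Since $i$ was arbitrary, the
two endpoints of every side of this polygon are equidistant from $0$. The
polygon is thus inscribed in a circle. All its sides have length $2$, so
it is regular, and the lines $\R n_j\subset E$ are equally spaced. Hence
the reflection in $n_i^\perp$ preserves $\Phi\cap E$ for every $E$, and
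$\Phi$ is a root system.
\end{proof}

The last step is close to Winter's classification \cite{Wi} of inscribed
zonotopes with edges of equal length. For a box or an orthant, Theorem
\ref{roots} gives $\Lambda=\sqrt d=\sqrt N$. Here are two more explicit
values.

\begin{corollary}\label{values}
{\rm(i)} For a convex polygon whose nonparallel sides lie on lines with
smallest mutual angle $\alpha\in(0,\pi/2]$, we have
$\Lambda=1/\sin(\alpha/2)$.

{\rm(ii)} For $D=\{x_1<\dots<x_d\}$, $d\ge2$, we have
$\Lambda=\sqrt{d(d^2-1)/6}$.
\end{corollary}

\begin{proof}
(i) The first step of the orbit of a unit vector has length $\sin\beta$
and ends at norm $\cos\beta$, for some $\beta\in[0,\pi/2]$. Every later
nonzero step goes between two lines at an angle
$\varphi\in[\alpha,\pi/2]$. Its length is $\cot(\varphi/2)$ times the
loss of norm. The total length is therefore at most
\[
\sin\beta+\cos\beta\cot(\alpha/2)\le1/\sin(\alpha/2).
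\]
Equality is approached by taking $\beta=\alpha/2$ and alternating between
two lines at angle $\alpha$.

(ii) The normals $n_i=(e_{i+1}-e_i)/\sqrt2$ belong to the root system
$\{(e_j-e_i)/\sqrt2:i\ne j\}$. As in the proof of Theorem \ref{roots},
\[
V(w)\le\frac1{\sqrt2}\sum_{i<j}|w_j-w_i|\le|v|\,|w|,
\qquad v=\frac1{\sqrt2}\,(2j-d-1)_{j=1}^d .
\]
The projection $P_i$ averages two adjacent coordinates, so it preserves
$\bar D$. Since $\ip{v}{n_i}=1$, every step of an orbit in $\bar D$
lowers $\ip{v}{\cdot}$ by the length of that step. The orbit of $v$ under
cyclic averaging tends to $0$, whence $V(v)\ge|v|^2$. Thus $\Lambda=|v|$,
and $|v|^2=d(d^2-1)/6$.
\end{proof}

By (i), a regular $2N$-gon has $\Lambda=1/\sin(\pi/2N)\le N$, and so does
its product with $\R^{d-2}$. The linear growth in $N$ in \eqref{main} is
therefore of the right order in every fixed dimension $d\ge2$.

\begin{corollary}\label{oblique}
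Let the reflection be possibly oblique.

{\rm(i)} Suppose that for each inner normal $n$ at $p$ there is
$\gamma\in\mathcal G(p)$ with $\ip{\gamma}{n}>0$. If $L_1<\infty$, then
$D$ is a convex polyhedron.

{\rm(ii)} Suppose that $D$ is of class $C^1$, with connected boundary and
inward normal $n(p)$. Let $\mathcal G(p)=\{\gamma(p)\}$, where $\gamma$
is continuous and $\ip{\gamma}{n}>0$. Then $L_\infty<\infty$ if and only
if $\gamma$ is a constant vector $e$ and
$D=\{\bar x+te:\bar x\in e^\perp,\ t>f(\bar x)\}$ for a Lipschitz
function $f$.
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{lower}(iii) and Lemma \ref{poly}.

(ii) Let $L_\infty<\infty$. By Theorem \ref{lower}(ii), $\gamma$ takes
finitely many values, so it is a constant $e$. The same theorem with
$N=1$ gives $\ip{e}{n(p)}\ge1/L_\infty$. If $|v-e|<1/L_\infty$, then
$\ip{v}{n(p)}>0$ on all of $\partial D$, so a ray from $D$ in the
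direction $v$ cannot leave $D$. Thus $D$ is stable under addition of an
open cone around $e$. As $D\ne\Rd$, it has the stated form. Conversely,
for such a domain the one-dimensional Skorokhod formula gives
\[
k_t=e\,\sup_{s\le t}\big(f(\bar y_s)-\ip{y_s}{e}\big)^+,
\]
where $\bar y$ is the projection of $y$ onto $e^\perp$. This is a
Lipschitz function of $y$.
\end{proof}

\section{The projection scheme and convex sets in Hilbert space}

Assume (A) and (B). Let $L_\Pi$ be the least constant such that
\[
\|k^h-k\|\le L_\Pi\,\|y^h-y\|
\]
for all continuous inputs $y$ and all $h$ for which the jumps of $y^h$
are smaller than $r_0$. Finiteness of $L_\Pi$ is what lets one read off
the rate of the scheme \eqref{scheme} from the modulus of continuity of
the input. Although it involves only special pairs of inputs, it is no
weaker than \eqref{lipsup}.

\begin{theorem}\label{euler}
Under {\rm(A)} and {\rm(B)}, $L_\Pi<\infty$ if and only if $D$ is a
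convex polyhedron. In that case $\Lambda/2\le L_\Pi\le\Lambda$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{exact}. For the lower bound,
take inner normals $n_j$ at points $p_j$, $1\le j\le m$, numbers
$s_j\in\{0,1\}$, and $\theta<1$ close to $1$. Define $z_0=0$ and
\begin{gather*}
\tilde z_j=z_{j-1}-\theta\ip{z_{j-1}}{n_j}n_j,\qquad
\eta_j=(1-\theta)\big(1+|\ip{z_{j-1}}{n_j}|\big),\\
z_j=\tilde z_j+s_j(1-\eta_j)n_j .
\end{gather*}
Then $\eta_j\in(0,1)$ and $\ip{\eta_jn_j-\tilde z_j}{n_j}>0$.

We construct two solutions as in Lemma \ref{pairs}. Stage $j$ of that
lemma, with $u_j=0$, takes $k-k'$ from $\eps z_{j-1}$ to
$\eps\tilde z_j$ while $y=y'$. If $s_j=1$, we add the following motion.
Translate the pair, approaching $p_j$ along the normal, until
\[
x=p_j+\eps\eta_jn_j,\qquad x'=p_j+\eps(\eta_jn_j-\tilde z_j).
\]
By (R), both points stay in $D$ if $\eps$ is small. Now keep $y'$
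constant on a time interval $J_j$. Within $J_j$ let $y$ make a spike: it
moves by $-\eps n_j$ and returns. During the spike $x$ reaches $p_j$, the
function $k$ increases by $\eps(1-\eta_j)n_j$, and $x$ ends at
$p_j+\eps n_j$. Finally, translate the pair back along the normal and
then to the base point. In this way $k_1-k_1'=\eps z_m$, and $y=y'$
outside the spikes.

Keep $y'$ fixed. For small $h$, squeeze each spike into one open grid
interval contained in $J_j$. This does not change $k_1$, and the
resulting input satisfies $y^h=(y')^h$. By Remark \ref{known}(a),
$k^h_1\to k_1'$ as $h\to0$, while
\[
\|y^h-y\|\le\eps+\|(y')^h-y'\|\to\eps .
\]
So $L_\Pi\ge|z_m|$. Letting $\theta\to1$, we get the same bound for the
recursion \eqref{affine} with $g_j=n_j$ and $s_j\in\{0,1\}$.

In that recursion $z_m$ is linear in $(s_j)$, and every sequence of signs
is the difference of two sequences of zeros and ones. By \eqref{dual},
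$V(w)\le2L_\Pi$ for $|w|=1$ and for every finite family of inner normals.
If $L_\Pi<\infty$, Lemma \ref{kinks} shows that there are at most
$4L_\Pi^2$ pairwise nonparallel inner normals. By Lemma \ref{poly}, $D$
is a convex polyhedron, and then $\Lambda\le2L_\Pi$.
\end{proof}

Next let $K$ be a nonempty closed convex subset of a real Hilbert space
$H$. For an absolutely continuous input $y$ with $y_0\in K$, a solution
is an absolutely continuous pair $(x,k)$ such that $x=y+k$, $k_0=0$,
$x_t\in K$, and, for almost every $t$, $\ip{\dot k_t}{v-x_t}\ge0$ for all
$v\in K$ (see \cite{Kr}).

\begin{theorem}\label{hilbert}
Estimate \eqref{lipsup} holds with a finite constant for all absolutely
continuous inputs if and only if $K$ is the intersection of a closed
affine subspace with finitely many closed half-spaces.
\end{theorem}

\begin{proof}
We may assume that $0\in K$. Let $H_1$ be the closed linear span of $K$.

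If $K$ has the stated form, then $K=K_0+(H_1\ominus E)$, where
$E\subset H_1$ is finite-dimensional and $K_0$ is a closed polyhedron
with nonempty interior in $E$. The component of $k$ in $H_1\ominus E$ is
zero. Its component in $H_1^\perp$ is minus that of $y$. Its component in
$E$ solves the Skorokhod problem in $K_0$. So \eqref{lipsup} follows from
Theorem \ref{exact}.

Conversely, assume \eqref{lipsup}. Solutions in $H_1$ are solutions in
$H$, so we may take $H=H_1$, and we may assume that $K\ne H$.

We first show that $K$ has an interior point. Suppose not, and put
$\eta=1/16$. We define vectors $z_j$ by induction, starting from $z_0=0$.
The cone generated by $K-K$ is the linear span of $K$, which is dense.
Given $z_{j-1}$, we can thus find $b,c\in K$ and $t>0$ with
$|t(b-c)-z_{j-1}|<\eta$. Put $a=(b+c)/2$ and choose $q\notin K$ with
$|q-a|<\eta/(2t)$. Let
\[
p_j=\Pi_Kq,\qquad n_j=\frac{p_j-q}{|p_j-q|},\qquad v_j=2t(c-p_j).
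\]
Then $|p_j-a|<\eta/(2t)$, and $\ip{v-p_j}{n_j}\ge0$ for all $v\in K$.
Consequently
\[
|v_j+z_{j-1}|<2\eta,\qquad
\ip{z_{j-1}}{n_j}\ge\ip{2t(b-p_j)}{n_j}-2\eta\ge-2\eta .
\]
Set $z_j=z_{j-1}+n_j/2$. Then $|z_j|^2\ge|z_{j-1}|^2+1/8$.

Fix $m$, and take $\eps$ so small that $p_j+\eps v_j\in K$ for $j\le m$.
Let $k'=0$. In stage $j$ keep $(x,x')=(p_j,p_j+\eps v_j)$ and move $k$
linearly from $\eps z_{j-1}$ to $\eps z_j$. Between stages keep $k$ fixed
and move $(x,x')$ linearly in $K\times K$. These are solutions with
inputs $y=x-k$ and $y'=x'$. During each stage
$|y-y'|\le\eps(2\eta+1/2)\le\eps$, and by convexity the same bound holds
between stages. Hence $L\ge|z_m|\ge\sqrt{m/8}$ for every $m$, which is
impossible.

So the interior $D$ of $K$ is nonempty. The proofs of Lemmas \ref{kinks}
and \ref{pairs} and of Theorem \ref{lower}(ii) do not use finite
dimension. Thus $D$ has only finitely many inner normals. Define $D'$ as
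in the second half of the proof of Lemma \ref{poly}. Inequality
\eqref{dist}, with $H$ in place of $\Rd$, holds at every $x\in D$ that
has a nearest point in $H\setminus D$. By Remark \ref{known}(c) and
continuity it holds on all of $D$. Therefore $D=D'$, and $K$ is its
closure.
\end{proof}

\begin{remark}
In Theorem \ref{char} the linear modulus cannot be relaxed. Let
$\varphi(\eps)\to\infty$ as $\eps\to0$, however slowly. We construct a
planar convex domain which is not a polyhedron and for which
$\|k-k'\|\le\eps\varphi(\eps)$ whenever $\eps=\|y-y'\|>0$ is small.

Let $a_0=\infty$ and $a_j\downarrow0$. Take $D=\{x_2>f(x_1)\}$, where $f$
is continuous, $f=0$ on $(-\infty,0]$, and $f'=2^{-j}$ on $(a_{j+1},a_j)$
for $j\ge0$. Let $n_j$ be the inward normal of the side with slope
$2^{-j}$, and put $n_\infty=(0,1)$. The constant $\Lambda_J$ of the
family $\{n_0,\dots,n_J,n_\infty\}$ is finite and does not depend on the
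numbers $a_j$.

At a boundary point with $0\le x_1\le a_{J+1}$, every normal is a
nonnegative combination of $n_J$ and $n_\infty$. Such a point lies within
$2a_{J+1}$ of both corresponding supporting lines. The first half of the
proof of Theorem \ref{exact} thus applies with $\eps+2a_{J+1}$ in place
of $\eps$, and gives
\[
\|k-k'\|\le\Lambda_J(\eps+2a_{J+1}).
\]
For $J\ge1$ choose $a_J$ so that $\varphi\ge3\Lambda_J$ on $(0,a_J]$. If
$a_{J+1}<\eps\le a_J$, the right-hand side is at most
$\eps\varphi(\eps)$.
\end{remark}

\end{document}
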